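\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\B}{\textit{banner}}
\newcommand{\Ha}{\textit{co-banner}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{sthm}{The Strong Perfect Graph Theorem}

\title{Odd holes, critical graphs, and short proofs\\ of four optimal $\chi$-binding functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f^\star_{\mathcal H}(\omega)$ be the largest chromatic number of an $\mathcal H$-free graph with clique number $\omega$. Brause, Gei\ss er, and Schiermeyer proved that
\[
f^\star_{\{P_5,\B\}}=f^\star_{\{3K_1\}},\quad
f^\star_{\{P_5,\Ha\}}=f^\star_{\{2K_2\}},\quad
f^\star_{\{C_5,C_7,\ldots,\B\}}=f^\star_{\{C_5,3K_1\}},
\]
and $f^\star_{\{P_5,C_4\}}(\omega)=\lceil(5\omega-1)/4\rceil$, and they described the critical graphs of the four classes. We give short proofs of these results. We need neither their decomposition of weighted graphs nor the two structure theorems for prime $\B$-free graphs on which they rely. The only result used without proof is the Strong Perfect Graph Theorem, which the original proof uses as well.
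\end{abstract}

\section{Introduction}

Gy\'arf\'as~\cite{G} introduced $\chi$-binding functions to measure how far the graphs of a hereditary class can be from perfect. Many classes are known to have such a function, but the smallest one has rarely been identified. Brause, Gei\ss er, and Schiermeyer~\cite{BGS} identified it for four classes, once by a formula and three times by a reduction to a much smaller class. The purpose of this paper is to give a simpler proof of their theorem.

The rest of this section states the results, compares the proofs, and fixes notation. Section~2 collects elementary facts, and Section~3 contains the main structural argument. Sections~4, 5, and~6 treat $\Ha$-free, $\B$-free, and $C_4$-free graphs, respectively.

\subsection{Motivation and contribution}

The $\B$ is a $C_4$ with a pendant vertex. Its complement, the $\Ha$, is a triangle with a pendant path of length two. An \emph{odd hole} is an induced cycle of odd length at least five. A graph is \emph{$\mathcal H$-free} if none of its induced subgraphs is isomorphic to a member of $\mathcal H$, and the \emph{optimal $\chi$-binding function} of this class is
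\[
f^\star_{\mathcal H}(\omega)=\max\{\chi(G): G\text{ is $\mathcal H$-free and }\omega(G)=\omega\}.
\]
A graph is \emph{perfect} if $\chi=\omega$ holds for each of its induced subgraphs.

\begin{sthm}[Chudnovsky, Robertson, Seymour, and Thomas~\cite{CRST}]
A graph is perfect if and only if neither it nor its complement has an odd hole.
\end{sthm}

Beyond perfect graphs, even rough estimates can be hard to obtain. For instance, a polynomial bound on $f^\star_{\{P_5\}}$ was found only recently by Nguyen~\cite{N}. The following theorem gives exact answers for three classes of $P_5$-free graphs and one class of graphs without odd holes.

\begin{theorem}[Brause, Gei\ss er, and Schiermeyer~\cite{BGS}]\label{main}
For every integer $\omega\geq1$,
\begin{enumerate}[\rm (i)]
\item $f^\star_{\{P_5,\B\}}(\omega)=f^\star_{\{3K_1\}}(\omega)$,
\item $f^\star_{\{P_5,\Ha\}}(\omega)=f^\star_{\{2K_2\}}(\omega)$,
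\item $f^\star_{\{C_5,C_7,\ldots,\B\}}(\omega)=f^\star_{\{C_5,3K_1\}}(\omega)$, and
\item $f^\star_{\{P_5,C_4\}}(\omega)=\lceil(5\omega-1)/4\rceil$.
\end{enumerate}
\end{theorem}

Classical results describe the growth of the right-hand sides. A $3K_1$-free graph on $n$ vertices satisfies $n/2\leq\chi\leq n$, so $f^\star_{\{3K_1\}}(\omega)$ has the order of the Ramsey number $R(3,\omega+1)$, namely $\Theta(\omega^2/\log\omega)$~\cite{AKS,Kim}. Wagon~\cite{W} proved $f^\star_{\{2K_2\}}(\omega)\leq\binom{\omega+1}{2}$. Erd\H os~\cite{E} found $n$-vertex graphs of girth at least six and independence number $o(n)$, and their complements show $f^\star_{\{C_5,3K_1\}}(\omega)\notin\mathcal O(\omega)$.

As in~\cite{BGS}, Theorem~\ref{main} is derived from a description of the \emph{critical} graphs, that is, the graphs whose chromatic number drops whenever a vertex is deleted. A \emph{strong expansion} of a graph is obtained by replacing its vertices by disjoint non-empty cliques, with all edges between two cliques if the original vertices are adjacent and no edges otherwise. The wheel $W_5$ consists of a $C_5$ and a vertex adjacent to all of it.

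\begin{theorem}[Brause, Gei\ss er, and Schiermeyer~\cite{BGS}]\label{critical}\leavevmode
\begin{enumerate}[\rm (i)]
\item Every critical $(P_5,\B)$-free graph is $3K_1$-free.
\item Every critical $(P_5,\Ha)$-free graph is $2K_2$-free.
\item Every critical $(C_5,C_7,\ldots,\B)$-free graph is $(C_5,3K_1)$-free.
\item Every critical $(P_5,C_4)$-free graph is complete or a strong expansion of $C_5$ or of $W_5$.
\end{enumerate}
\end{theorem}

The proof in~\cite{BGS} develops a decomposition of vertex-weighted graphs into prime graphs without so-called clique-separators of modules. Besides the Strong Perfect Graph Theorem, it quotes
\begin{itemize}
\item Ho\`ang's structure theorem for prime $(C_5,C_7,\ldots,\B)$-free graphs~\cite{H},
\item the structure theorem of Karthick, Maffray, and Pastor for prime $(P_5,\B)$-free graphs~\cite{KMP},
\item Lov\'asz' replication lemma, Randerath's description of $(P_5,C_3)$-free graphs, and the formula of Narayanan and Shende for the chromatic number of an expanded cycle.
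\end{itemize}

We prove both theorems without that decomposition and without the results in this list. Parts (i) and (iii) follow from a single argument, Lemma~\ref{key}, which applies directly to a component of the complement of a critical graph. Since we never pass to a prime quotient, no weights arise. Part (ii) follows in a few lines by enlarging an induced $2K_2$ as far as possible. Part (iv) follows from (i) and an explicit colouring.

Several ideas are taken from earlier work. The closest sources for Section~3 are \cite{H} and \cite{KMP}, where neighbourhoods on an odd hole of the complement are analysed separately for the two classes. Each contains one case of Lemma~\ref{hole} and parity arguments related to those in Lemma~\ref{key}, and the set $M$ in Step~1 of that lemma is chosen as in~\cite{KMP}. We can treat both classes at once because we apply Lemma~\ref{hole} again to the holes of length five that appear along the way. Statement~$(*)$ in Lemma~\ref{module} is, in complemented form, an observation from~\cite{BGS}; using it twice allows us to work with ordinary clique-separators. Maximal anticomplete pairs, as in Section~4, are a standard tool for $P_5$-free graphs. The structure found in Section~6 is known (see~\cite{CGTT,FGMT}), and colouring an expansion by removing doubled copies of the base graph is also a familiar method (see, for example,~\cite{KM}).

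\subsection{Notation and terminology}

Graphs are finite and simple, and $\bar G$ is the complement of $G$. We identify holes and components with their vertex sets. For a vertex set $A$, we write $N(A)$ for the set of vertices outside $A$ with a neighbour in $A$, and $N[A]=A\cup N(A)$. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. A non-empty set $M$ is a \emph{module} if it is complete to $N(M)$. A \emph{clique-separator} of $G$ is a possibly empty clique $S$ such that $G-S$ is disconnected. The graph without vertices has $\chi=\omega=0$.

We say that $(ab;c,d,e)$ \emph{is a co-banner} if these five vertices are distinct and the edges among them are exactly $ab$, $ac$, $bc$, $cd$, and $de$.

\section{Preliminaries}

We begin with four standard properties of critical graphs. The last one is a special case of a lemma of Cameron, Goedgebeur, Huang, and Shi~\cite{CGHS}.

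\begin{lemma}\label{basic}
Let $G$ be a critical graph.
\begin{enumerate}[\rm (a)]
\item If $G$ is perfect, then $G$ is complete.
\item If $A$ is a component of $\bar G$, then $G[A]$ is critical.
\item $G$ has no clique-separator.
\item There are no non-empty anticomplete sets $A,B$ such that $A\cup B$ is a module.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A largest clique already needs $\chi(G)$ colours.

(b) This follows from $\chi(G)=\chi(G[A])+\chi(G-A)$ and the same identity for $G-a$, where $a\in A$.

(c) Otherwise $G$ is the union of two proper induced subgraphs that meet in a clique. Colour each with $\chi(G)-1$ colours, and permute the colours so that the two colourings agree on the clique. This colours $G$ with too few colours.

(d) Suppose that $A,B$ exist, with $\chi(G[A])\leq\chi(G[B])$. Colour $G-A$ with $\chi(G)-1$ colours. No colour used on $B$ appears on $N(A)$, so we can colour $A$ with these colours, a contradiction.
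\end{proof}

Whenever an odd hole is labelled $c_1,c_2,\ldots$, the labels follow one of its two cyclic orders. We use its parity through the following observation.

\begin{observation}\label{parity}
If $I$ is an independent subset of an odd hole $C$, then some edge of $C$ has no end in $I$. If moreover $I\neq\emptyset$, then $C$ can be labelled so that $c_1\in I$ and $c_2,c_3\notin I$.
\end{observation}
\begin{proof}
Such an edge exists because $C$ is not bipartite. For the second assertion, move this edge along $C$ until the next vertex belongs to $I$.
\end{proof}

The next observation leads from critical graphs to $\chi$-binding functions.

\begin{observation}\label{transfer}
Let $\mathcal F$ be one of $\{3K_1\}$, $\{2K_2\}$, and $\{C_5,3K_1\}$. If all $\mathcal F$-free graphs are $\mathcal H$-free and all critical $\mathcal H$-free graphs are $\mathcal F$-free, then $f^\star_{\mathcal H}=f^\star_{\mathcal F}$.
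\end{observation}
\begin{proof}
Clearly $f^\star_{\mathcal F}\leq f^\star_{\mathcal H}$. Given an $\mathcal H$-free graph $G$, take a critical induced subgraph with the same chromatic number, and add universal vertices until its clique number is $\omega(G)$. No member of $\mathcal F$ has a universal vertex, so the result is $\mathcal F$-free. Hence $\chi(G)\leq f^\star_{\mathcal F}(\omega(G))$.
\end{proof}

\section{The technique}

We study $\B$-free graphs through their complements. Throughout this section, adjacency refers to the $\Ha$-free graph $H$. The first lemma replaces the weighted decomposition of~\cite{BGS}.

\begin{lemma}\label{module}
Let $H$ be a connected $\Ha$-free graph such that $\bar H$ has no clique-separator. Then every module of $H$ other than $V(H)$ is independent.
\end{lemma}
\begin{proof}
Call a module \emph{bad} if it contains an edge and is not $V(H)$. We first note:
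\begin{equation}\tag{$*$}
\text{if $K$ is a bad module, then every component $D$ of $H-N[K]$ is a module.}
\end{equation}
Otherwise, as $D$ is connected, there are an edge $dd'$ in $D$ and a vertex $x\in N(D)\subseteq N(K)$ adjacent to $d$ but not to $d'$. Then $(kk';x,d,d')$ is a co-banner for any edge $kk'$ in $K$.

Suppose that a bad module exists, and let $M$ be a largest one. As $H$ is connected, $N(M)\neq\emptyset$. Let $S$ be the set of vertices outside $N[M]$ that are not complete to $N(M)$. Then $N(M)$ is complete to the rest of $H-S$, which includes $M$, so $\bar H-S$ is disconnected. Hence $S$ is not a clique of $\bar H$, that is, $S$ contains an edge $ss'$ of $H$.

By $(*)$, the component $K$ of $H-N[M]$ containing $ss'$ is a bad module. Some $q\in N(M)$ is non-adjacent to $s$, and therefore anticomplete to $K$. Thus the connected set $M\cup\{q\}$ lies in a component of $H-N[K]$. By $(*)$ again, this component is a bad module, contrary to the choice of $M$.
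\end{proof}

The second lemma describes how a vertex can attach to an odd hole.

\begin{lemma}\label{hole}
Let $H$ be a $\Ha$-free graph that is $\bar P_5$-free or $C_5$-free. If a vertex $v$ has two adjacent neighbours on an odd hole $C$, then $v$ is complete to $C$.
\end{lemma}
\begin{proof}
Note that $v\notin C$. If the claim fails, we can label $C$ so that $v$ is adjacent to $c_1$ and $c_2$ but not to $c_3$. Then $v$ is adjacent to $c_4$, since $(vc_1;c_2,c_3,c_4)$ is not a co-banner. Now $\{v,c_1,c_2,c_3,c_4\}$ induces $\bar P_5$, so $H$ is $C_5$-free and $|C|\geq7$. Since $(c_1c_2;v,c_4,c_5)$ is not a co-banner, $v$ is adjacent to $c_5$. Since $(c_1c_2;v,c_5,c_6)$ is not a co-banner, $v$ is adjacent to $c_6$. But then $(c_5c_6;v,c_2,c_3)$ is a co-banner.
\end{proof}

Together, the two lemmas show that one odd hole excludes all triangles.

\begin{lemma}\label{key}
Let $H$ be a connected $\Ha$-free graph that is $\bar P_5$-free or $C_5$-free. If $H$ has an odd hole and $\bar H$ has no clique-separator, then $H$ is triangle-free.
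\end{lemma}
\begin{proof}
Let $C$ be an odd hole, and let $Q$ be the set of vertices complete to $C$. By Lemma~\ref{hole}, the neighbours on $C$ of any vertex outside $Q$ form an independent set, so Observation~\ref{parity} applies to them.

\medskip
\noindent\textit{Step 1: $Q$ is empty.}

\smallskip
Suppose not, and let $M$ be the component of $H-Q$ containing $C$. By Lemma~\ref{module}, $M$ is not a module, so some $q\in Q$ has a non-neighbour in $M$. As $M$ is connected and $q$ is complete to $C$, there is an edge $uw$ in $M$ such that $q$ is adjacent to $u$ but not to $w$. In particular, $w\notin C$.

If $w$ has no neighbour on $C$, then $u\notin C$. Choose an edge $cc'$ of $C$ with neither end adjacent to $u$. Then $(cc';q,u,w)$ is a co-banner.

Hence $w$ has a neighbour on $C$, and we label $C$ so that $w$ is adjacent to $c_1$ but not to $c_2,c_3$. Since $(c_3c_4;q,c_1,w)$ is not a co-banner, $w$ is adjacent to $c_4$. Now $wc_1c_2c_3c_4w$ is an odd hole, and $q$ is adjacent to $c_1,c_2$ but not to $w$. This contradicts Lemma~\ref{hole}.

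Thus $Q=\emptyset$, and so \emph{no vertex has two adjacent neighbours on $C$.}

\medskip
\noindent\textit{Step 2: No triangle meets $C$.}

\smallskip
Suppose that the ends of an edge $xy$ have a common neighbour on $C$. By Step~1, $x,y\notin C$, and their common neighbours on $C$ form an independent set. Label $C$ so that $c_1$ is a common neighbour and $c_3$ is not. By Step~1, $c_2$ is adjacent to neither $x$ nor $y$. Since $(xy;c_1,c_2,c_3)$ is not a co-banner, $c_3$ is adjacent to exactly one of $x,y$, say to $x$. Then $c_4$ is not adjacent to $x$. Since $(c_1y;x,c_3,c_4)$ is not a co-banner, $c_4$ is adjacent to $y$. Now $yc_1c_2c_3c_4y$ is an odd hole, and $x$ is adjacent to $y,c_1$ but not to $c_2$. This contradicts Lemma~\ref{hole}.

\medskip
\noindent\textit{Step 3: There is no triangle.}

\smallskip
Suppose that there is one. Delete all vertices that lie in triangles, and let $K$ be the component of the remaining graph that contains $C$. As $H$ is connected, some triangle $T$ has a neighbour in $K$. No vertex of $K$ has two neighbours in $T$. If $uw$ is an edge in $K$ and $u$ has a neighbour in $T$, then so does $w$, since otherwise $T\cup\{u,w\}$ induces a co-banner. Hence every vertex of $K$, and so of $C$, has exactly one neighbour in $T$.

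Choose $t_1\in T$ with a neighbour on $C$, and label $C$ so that $t_1$ is adjacent to $c_1$ but not to $c_2,c_3$. Let $t_2$ and $t_3$ be the neighbours of $c_2$ and $c_3$ in $T$. They are distinct by Step~1, so $T=\{t_1,t_2,t_3\}$. Now $t_1c_1c_2c_3t_3t_1$ is an odd hole, and $t_2$ is adjacent to $t_1,t_3$ but not to $c_1$. This contradicts Lemma~\ref{hole} once more.
\end{proof}

\section{$\Ha$-free graphs}

Part (ii) of the two theorems needs neither Section~3 nor the Strong Perfect Graph Theorem.

\begin{proof}[Proof of Theorem~\ref{critical} (ii)]
Suppose that a critical $(P_5,\Ha)$-free graph $G$ has an induced $2K_2$. Then there are anticomplete sets $A,B$, each inducing a connected graph on at least two vertices. Choose them with $|A|+|B|$ maximum.

Let $x\in N(A\cup B)$. Then $x$ has neighbours in both sets, as otherwise it could be added to one of them. Suppose that $x$ is not complete to $A$. Choose an edge $aa'$ in $A$ with $x$ adjacent to $a$ but not to $a'$, and an edge $bb'$ in $B$ with $x$ adjacent to $b$. Then $a'axbb'$ is an induced $P_5$ or $(bb';x,a,a')$ is a co-banner. So $x$ is complete to $A$ and, by symmetry, to $B$. Thus $A\cup B$ is a module, contrary to Lemma~\ref{basic}~(d).
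\end{proof}

Both $P_5$ and the $\Ha$ contain an induced $2K_2$, so Theorem~\ref{main}~(ii) follows by Observation~\ref{transfer}.

\section{$\B$-free graphs}

We obtain parts (i) and (iii) simultaneously from Lemma~\ref{key}.

\begin{proof}[Proof of Theorem~\ref{critical} (i) and (iii)]
Let $G$ be critical and $\B$-free, and assume that $G$ is $P_5$-free or has no odd hole. In both cases, $G$ has no odd hole of length at least seven.

Suppose that $G$ has an induced $3K_1$. Then some component $H$ of $\bar G$ contains a triangle. By Lemma~\ref{basic}~(a)--(c), $\bar H$ is critical, is not perfect, and has no clique-separator. By the Strong Perfect Graph Theorem, $H$ or $\bar H$ has an odd hole. An odd hole of $\bar H$ has length five and is thus self-complementary, so $H$ has an odd hole in either case. Since $H$ is $\Ha$-free, and $\bar P_5$-free or $C_5$-free, Lemma~\ref{key} shows that $H$ is triangle-free, a contradiction.
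\end{proof}

Each of $P_5$, the $\B$, and $C_7,C_9,\ldots$ contains an induced $3K_1$. Hence Theorem~\ref{main}~(i) and (iii) follow by Observation~\ref{transfer}.

We remark that some substantial result on perfect graphs has to be expected here, because Theorem~\ref{critical}~(iii) implies the $C_4$-free case of the Strong Perfect Graph Theorem, due to Conforti, Cornu\'ejols, and Vu\v skovi\'c~\cite{CCV}. Indeed, if $G$ is critical and $C_4$-free and neither $G$ nor $\bar G$ has an odd hole, then (iii) makes $\bar G$ bipartite, and K\H onig's theorem gives $\chi(G)=\omega(G)$.

\section{$C_4$-free graphs}

Since $C_4$-free graphs are $\B$-free, we can build on part (i).

\begin{proof}[Proof of Theorem~\ref{critical} (iv)]
Let $G$ be critical, $(P_5,C_4)$-free, and not complete. We work in $H=\bar G$, which is $2K_2$-free and, by part (i), triangle-free. As $G$ is not perfect, $H$ has an odd hole $C$, exactly as in Section~5. Longer odd holes contain an induced $2K_2$, so $C=c_1c_2c_3c_4c_5c_1$. We read indices modulo $5$.

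Let $U$ be the set of isolated vertices of $H$, let $v\notin U$, and let $w$ be a neighbour of $v$. If $v$ has no neighbour on $C$, then $vw$ forms an induced $2K_2$ with an edge of $C$ containing no neighbour of $w$, which exists by Observation~\ref{parity}. If $c_i$ is the only neighbour of $v$ on $C$, then $vc_i$ and $c_{i+2}c_{i+3}$ form an induced $2K_2$. As $H$ is triangle-free, it follows that the sets
\[
V_i=\{v\in V(H): N(v)\cap C=\{c_{i-1},c_{i+1}\}\}
\]
partition $V(H)\setminus U$. Note that $c_i\in V_i$. The set $V_i\cup V_{i+2}$ is independent, since it lies in $N(c_{i+1})$. Any $u\in V_i$ and $v\in V_{i+1}$ are adjacent, since otherwise $uc_{i-1}$ and $vc_{i+2}$ form an induced $2K_2$. Taking complements, $G$ is a strong expansion of $C_5$ if $U=\emptyset$, and of $W_5$ otherwise.
\end{proof}

It remains to colour these expansions.

\begin{proof}[Proof of Theorem~\ref{main} (iv)]
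Since $\lfloor(5\omega+2)/4\rfloor=\lceil(5\omega-1)/4\rceil$, the upper bound follows once we show $\chi(G)\leq(5\omega+2)/4$ for every critical $(P_5,C_4)$-free graph $G$ with clique number $\omega$. This is clear if $G$ is complete. Otherwise $G$ consists of a strong expansion of $C_5$, with cliques $X_1,\ldots,X_5$ in cyclic order, and a possibly empty clique $U$ complete to it.

Let $m=\min_i|X_i|$, so that $2m\leq\omega$, and let $Y$ consist of $m$ vertices from each $X_i$. Split $Y$ into $m$ five-cycles, each meeting every $X_i$. Two of them, with vertices $a_i,b_i\in X_i$, are covered by the five independent sets $\{a_i,b_{i+2}\}$, and a single one needs three colours. Hence $\chi(G[Y])\leq(5m+1)/2$.

The graph $G-Y$ misses some $X_i$ entirely, so it is covered by two cliques. Thus neither it nor its complement has an odd hole, and it is perfect. Each of its cliques lies in some $U\cup X_j\cup X_{j+1}$ and can be extended by $2m$ vertices of $Y$. Therefore $\chi(G-Y)\leq\omega-2m$, and
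\[
\chi(G)\leq\omega-2m+\frac{5m+1}{2}=\omega+\frac{m+1}{2}\leq\frac{5\omega+2}{4}.
\]

For the lower bound, $K_1$ settles $\omega=1$. For $\omega\geq2$, take the strong expansion of $C_5$ whose cliques have sizes $\lfloor\omega/2\rfloor,\lceil\omega/2\rceil,\lfloor\omega/2\rfloor,\lceil\omega/2\rceil,\lfloor\omega/2\rfloor$ in cyclic order. Neither $P_5$ nor $C_4$ has two vertices with the same closed neighbourhood, and neither is an induced subgraph of $C_5$, so this graph is $(P_5,C_4)$-free. It has clique number $\omega$, independence number $2$, and $2\omega+\lfloor\omega/2\rfloor\geq(5\omega-1)/2$ vertices. Hence it needs at least $\lceil(5\omega-1)/4\rceil$ colours.
\end{proof}

\end{document}
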